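\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\newtheorem{prop}[them]{Proposition}
\newtheorem{coro}[them]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}

\newcommand{\en}{\operatorname{End}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ig}{\operatorname{IG}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bphi}{\boldsymbol{\phi}}

\begin{document}

\title[Free idempotent generated semigroups and frames]%
{Free idempotent generated semigroups and \\ frames in free $G$-acts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a group and let $E$ be the biordered set of idempotents of $\en F_n(G)$, the endomorphism monoid of the
free $G$-act of rank $n$. Dolinka, Gould and Yang proved that if $\e\in E$ has rank $r$, where $1\leq r\leq n-2$,
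then the corresponding maximal subgroup of the free idempotent generated semigroup $\ig(E)$ is isomorphic to that of
$\en F_n(G)$, and so to $G\wr\mathcal{S}_r$.

We give a short proof of this theorem directly from the defining relations of $\ig(E)$. A product of idempotents
moves an ordered basis of $\im\e$ along a walk in a certain graph, and an induction on $r$ shows that the resulting
element of $\ig(E)$ depends only on the ends of the walk. No presentation of any group is needed. Taking $G$ to be
trivial gives an equally short proof of the theorem of Gray and Ru\v{s}kuc for the full transformation monoid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a semigroup with set of idempotents $E=E(S)$. If $e,f\in E$ and one of $ef,fe$ is equal to $e$ or to $f$,
then both $ef$ and $fe$ are idempotent. Such products are called \emph{basic}, and they make $E$ into a
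\emph{biordered set} in the sense of Nambooripad \cite{nambooripad}. Keeping these products and forgetting all others,
we obtain the \emph{free idempotent generated semigroup}
\[
\ig(E)=\big\langle\, \ol{e}\ \ (e\in E)\ :\ \ol{e}\,\ol{f}=\ol{ef}\ \text{ whenever }
\{e,f\}\cap\{ef,fe\}\neq\varnothing \,\big\rangle .
\]
There is a natural morphism $\bphi:\ig(E)\to S$ with $\ol{e}\bphi=e$. It takes the maximal subgroup $H_{\ol{e}}$ of
$\ig(E)$ into the maximal subgroup $H_e$ of $S$, and one would like to know how these two groups compare.

For a long time the groups $H_{\ol{e}}$ were expected to be free. Brittenham, Margolis and Meakin \cite{bmm1}
identified them with fundamental groups of the Graham--Houghton complex of $E$, and published the first non-free
example. Gray and Ru\v{s}kuc \cite{gr1} then gave a general presentation for $H_{\ol{e}}$ and showed that every group
arises. Among the natural examples, the isomorphism $H_{\ol{e}}\cong H_e$ was established for $n\times n$ matrices
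over a division ring in rank $1$ (with $n\geq 3$) \cite{bmm2} and in ranks less than $n/3$ \cite{dg}, and for the full
transformation monoid $\mathcal{T}_n$ in ranks up to $n-2$ \cite{gr2}. The last of these results is a key
ingredient in the recent treatment of partition monoids \cite{egmr}.

Our subject is the endomorphism monoid $\en F_n(G)\cong G\wr\mathcal{T}_n$ of a free act of rank $n$ over an arbitrary
group $G$. Gould and Yang \cite{gy} showed by a direct calculation that $H_{\ol{\e}}\cong H_\e$ for idempotents $\e$ of
rank $1$, when $n\geq 3$. Dolinka, Gould and Yang \cite{dgy} extended this to every rank $r$ with $1\leq r\leq n-2$.
Their proof starts from the presentation of \cite{gr1}, shows in several stages that generators with equal entries in
a Rees sandwich matrix coincide, and then derives, one family at a time, the relations in a presentation of
$G\wr\mathcal{S}_r$. We know of no other proof for general $r$ and $G$.

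The purpose of this article is to give a short and self-contained proof of the theorem of \cite{dgy}. Instead of
recording the image of an endomorphism, we record an ordered basis of that image, which we call a \emph{frame}. The
group $G\wr\mathcal{S}_r$ then plays no part in the argument, and what has to be shown is that a graph of frames
becomes simply connected when its triangles are filled in. Section~\ref{sec:prelim} introduces the graph. In
Section~\ref{sec:walks} we prove its simple connectivity, in a purely algebraic form, by induction on $r$. In
Section~\ref{sec:labels} we label its edges by elements of $\ig(E)$, and in Section~\ref{sec:main} we deduce the result
(Theorem~\ref{thm:main}).

Several ingredients have antecedents. The strategy of identifying $H_{\ol{e}}$ through a simply connected cover goes
back to \cite{bmm2}. In Lemma~\ref{lem:key}, the passage to an idempotent of rank $r$ is in the spirit of FitzGerald
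\cite{fitzgerald}, and an idempotent whose image is the union of two given images is the device used to singularise
squares in \cite{gy,dgy}. When $G$ is trivial, our frames are the vertices of the complex
$\operatorname{Hom}(K_r,K_n)$, a deleted product of a simplex, and two frames are adjacent exactly when they lie in a
common cell. This complex is known to be $(n-r-1)$-connected, by work of B\'ar\'any, Shlosman and Sz\H{u}cs \cite{bss}
and of Babson and Kozlov \cite{bk}, and Section~\ref{sec:walks} adapts to arbitrary $G$ the kind of induction that is
familiar in that setting. What appears to be new is the link between this induction and $\ig(E)$. None of the results
cited in this introduction is used in our proofs.

\section{Preliminaries: basic products, and frames in free $G$-acts}\label{sec:prelim}

From general semigroup theory we need only that the maximal subgroup $H_e$ at an idempotent $e$ of a semigroup $S$ is
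the group of units of the monoid $eSe$; see \cite{howie} for background. We write $[1,n]$ for $\{1,\dots,n\}$. Maps act
on the right and are composed from left to right.

Let $G$ be any group. The free left $G$-act $F_n(G)$ is the disjoint union of the orbits $Gx_1,\dots,Gx_n$, on each of
which $G$ acts freely. A subact is a union of orbits, and its \emph{rank} is the number of these orbits. The rank of an
endomorphism is the rank of its image. Since an endomorphism may be prescribed at will on one element of each orbit, we
have the following.
\begin{enumerate}
\item[(F)] If $y_1,\dots,y_k$ ($k\geq1$) lie in distinct orbits and $z_1,\dots,z_k\in F_n(G)$ are arbitrary, then some
endomorphism sends each $y_i$ to $z_i$ and has image $Gz_1\cup\dots\cup Gz_k$.
\end{enumerate}
An endomorphism is idempotent if and only if it fixes its image pointwise. By (F), every non-empty subact is therefore
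the image of an idempotent.

From now on $E=E(\en F_n(G))$. We use the defining relations of $\ig(E)$ in two forms. For $\alpha,\beta\in E$:
\begin{enumerate}
\item[(B1)] if $\im\alpha\subseteq\im\beta$, so that $\alpha\beta=\alpha$, then $\beta\alpha\in E$,
$\ol{\alpha}\,\ol{\beta}=\ol{\alpha}$ and $\ol{\beta}\,\ol{\alpha}=\ol{\beta\alpha}$;
\item[(B2)] if $\alpha\beta=\beta$, then $\beta\alpha\in E$,
$\ol{\alpha}\,\ol{\beta}=\ol{\beta}$ and $\ol{\beta}\,\ol{\alpha}=\ol{\beta\alpha}$.
\end{enumerate}

\begin{defn}\label{defn:frame}
Let $0\leq r\leq n$. A \emph{frame} (of length $r$) is a tuple $u=(u_1,\dots,u_r)$ of elements of $F_n(G)$ lying in
distinct orbits. Frames $u$ and $v$ of length $r$ are \emph{adjacent}, written $u\sim v$, if for all $i,j\in[1,r]$
\[
Gu_i=Gv_j\quad\Longrightarrow\quad i=j\ \text{ and }\ u_i=v_i .
\]
This relation is reflexive and symmetric. It makes the frames of length $r$ into a graph $\Gamma_{n,r}$ with a loop at
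every vertex. A \emph{triangle} is a triple of pairwise adjacent frames, not necessarily distinct.
\end{defn}

We put $\gen{u}=Gu_1\cup\dots\cup Gu_r$, and $u\alpha=(u_1\alpha,\dots,u_r\alpha)$ for $\alpha\in\en F_n(G)$.

Suppose that $\e\in E$ has image $\gen{u}$. Restriction to $\gen{u}$ is an isomorphism from $\e(\en F_n(G))\e$ onto
$\en\gen{u}$, with inverse $\gamma\mapsto\e\gamma$. The automorphisms of $\gen{u}$ are the maps determined by
$u_i\mapsto g_iu_{i\sigma}$, where $g_1,\dots,g_r\in G$ and $\sigma\in\mathcal{S}_r$. This gives the familiar
description
\begin{equation}\label{eq:wreath}
H_\e\cong\aut\gen{u}\cong G\wr\mathcal{S}_r .
\end{equation}

The reason for our definition of adjacency is that it describes how idempotents move frames.

\begin{lem}\label{lem:adjacent}
Let $u,v,w$ be frames of length $r\geq1$.
\begin{enumerate}
\item[(i)] If $u,v,w$ form a triangle, then there are $\alpha,\beta\in E$ with
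\[
u\alpha=v,\qquad \im\alpha=\gen{v},\qquad u\beta=v\beta=w,\qquad \alpha\beta=\beta .
\]
\item[(ii)] We have $u\sim v$ if and only if $u\alpha=v$ for some $\alpha\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Any two entries of $u,v,w$ that lie in the same orbit are equal and have the same subscript. So (F) provides an
endomorphism $\alpha$ with image $\gen{v}$ and $u\alpha=v\alpha=w\alpha=v$. Choose an endomorphism $\gamma$ with
$v\gamma=w$, and put $\beta=\alpha\gamma$. Then $\im\beta=\gen{w}$ and $u\beta=v\beta=w\beta=w$. Both $\alpha$ and
$\beta$ fix their images pointwise, so they lie in $E$, and $\alpha\beta=\alpha^2\gamma=\beta$.

(ii) If $u\sim v$, apply (i) to the triangle $u,v,v$. Conversely, let $u\alpha=v$ with $\alpha\in E$, and suppose that
$u_i=gv_j$ with $g\in G$. Then $u_i\in\im\alpha$, so $v_i=u_i\alpha=u_i=gv_j$. As $v$ is a frame, $i=j$.
\end{proof}

\section{Walks in the graph of frames, and connectivity}\label{sec:walks}

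A \emph{walk} in $\Gamma_{n,r}$ from $p$ to $q$ is a sequence of frames $W=(u^0,\dots,u^m)$, where $m\geq1$, $u^0=p$,
$u^m=q$ and consecutive terms are adjacent. We write $W^{-1}$ for the reversed walk.

\begin{defn}\label{defn:flat}
A \emph{flat labelling} of $\Gamma_{n,r}$ in a semigroup $T$ assigns an element $t(u,v)\in T$ to each ordered pair of
adjacent frames, in such a way that
\[
t(u,v)\,t(v,w)=t(u,w)\qquad\text{for every triangle }u,v,w.
\]
The \emph{value} of a walk $W=(u^0,\dots,u^m)$ is $t(W)=t(u^0,u^1)\cdots t(u^{m-1},u^m)$.
\end{defn}

Using triangles with a repeated vertex, we see that every walk $W$ from $p$ to $q$ satisfies
\begin{equation}\label{eq:cancel}
t(p,p)\,t(W)=t(W)=t(W)\,t(q,q)\qquad\text{and}\qquad t(W)\,t(W^{-1})=t(p,p).
\end{equation}

Our aim is to show that for $r\leq n-2$ the value of a walk is determined by its ends. To do so, we sort frames by the
way in which they meet the last orbit. Suppose that $1\leq r\leq n-1$. Let $Z$ be the set of frames with no entry in
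$Gx_n$, and for $i\in[1,r]$ and $y\in Gx_n$ let $Y_{i,y}$ be the set of frames $u$ with $u_i=y$. These sets partition
the vertices of $\Gamma_{n,r}$. As induced subgraphs,
\[
Z=\Gamma_{n-1,r}\qquad\text{and}\qquad Y_{i,y}\cong\Gamma_{n-1,r-1},
\]
the isomorphism being deletion of the $i$th entry.

\begin{lem}\label{lem:pieces}
Let $1\leq r\leq n-1$.
\begin{enumerate}
\item[(i)] Every frame is adjacent to a frame in $Z$.
\item[(ii)] Two adjacent frames outside $Z$ belong to the same set $Y_{i,y}$.
\item[(iii)] Let $Y=Y_{i,y}$, and for $u\in Z\cup Y$ let $u'\in Y$ be obtained from $u$ by replacing $u_i$ with $y$. If
$u,v\in Z\cup Y$ and $u\sim v$, then $u,v,u',v'$ are pairwise adjacent. In particular $u\sim u'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A frame in $Z$ is adjacent to itself. If $u_i\in Gx_n$ then, since $r<n$, some orbit $Gx_k$ with $k\neq n$
contains no entry of $u$. Replacing $u_i$ with $x_k$ gives a neighbour of $u$ in $Z$.

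(ii) This is the definition of adjacency, applied to the two entries in $Gx_n$.

(iii) In each of the four frames, an entry in $Gx_n$ is equal to $y$ and stands in position $i$. Every other entry is an
entry of $u$ or of $v$ in its original position. As $u\sim v$, entries in a common orbit are therefore equal and stand
in the same position.
\end{proof}

\begin{lem}\label{lem:connected}
If $0\leq r\leq n-1$, then $\Gamma_{n,r}$ is connected.
\end{lem}

\begin{proof}
We use induction on $r$, for all $n$ at once. The only vertex of $\Gamma_{n,0}$ is the empty frame. If $r\geq1$, then
$Y=Y_{r,x_n}\cong\Gamma_{n-1,r-1}$ is connected by induction. By Lemma~\ref{lem:pieces}, every frame has a neighbour in
$Z$, and every frame in $Z$ has a neighbour in $Y$.
\end{proof}

\begin{prop}\label{prop:ends}
Let $0\leq r\leq n-2$ and let $t$ be a flat labelling of $\Gamma_{n,r}$. Then any two walks from $p$ to $q$ have the
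same value.
\end{prop}

\begin{proof}
Again we use induction on $r$, for all $n$ and $t$ at once. If $r=0$, there is one vertex $p$, and every walk has value
$t(p,p)$. Let $r\geq1$, and let $W$ be a walk from $p$ to $q$.

\medskip\noindent\emph{Step 1: walks contained in $Z\cup Y$, for a fixed $Y=Y_{i,y}$.}
By Lemma~\ref{lem:pieces}(iii), replacing each term $u$ of $W$ with $u'$ gives a walk $W'$ in $Y$ from $p'$ to $q'$,
and consecutive terms $u,v$ of $W$ satisfy
\[
t(u,v)\,t(v,v')=t(u,v')=t(u,u')\,t(u',v').
\]
Applying this to each edge of $W$, starting with the last, gives $t(W)\,t(q,q')=t(p,p')\,t(W')$. Hence, by
\eqref{eq:cancel},
\[
t(W)=t(p,p')\,t(W')\,t(q',q).
\]
Now $t$ restricts to a flat labelling of $Y\cong\Gamma_{n-1,r-1}$, so by induction $t(W')$ depends only on $p'$ and
$q'$. Thus all walks from $p$ to $q$ within $Z\cup Y$ have the same value.

\medskip\noindent\emph{Step 2: walks with $p,q\in Z$.}
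Cut $W$ at each of its visits to $Z$. Each piece has both ends in $Z$ and, by Lemma~\ref{lem:pieces}(ii), lies in
$Z\cup Y_{i,y}$ for some $i$ and $y$. Since $r\leq n-2$, the graph $Z=\Gamma_{n-1,r}$ is connected, by
Lemma~\ref{lem:connected}. So we may replace each piece with a walk in $Z$ having the same ends, and by Step~1 this does
not change its value. Therefore $t(W)$ is the value of a walk from $p$ to $q$ within $Z$. By Step~1 again, all such
walks have the same value.

\medskip\noindent\emph{Step 3: arbitrary walks.}
Using Lemma~\ref{lem:pieces}(i), fix neighbours $\hat p,\hat q\in Z$ of $p,q$, respectively. By \eqref{eq:cancel},
\[
t(W)=t(p,\hat p)\,\big[\,t(\hat p,p)\,t(W)\,t(q,\hat q)\,\big]\,t(\hat q,q).
\]
The bracket is the value of a walk from $\hat p$ to $\hat q$, so by Step~2 it does not depend on $W$.
\end{proof}

The bound on $r$ cannot be relaxed. For example, if $G$ is trivial then $\Gamma_{3,2}$ is a hexagon with loops. Giving
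clockwise edges the label $1$, anticlockwise edges $-1$ and loops $0$ defines a flat labelling in $(\mathbb{Z},+)$, and
one clockwise circuit has value $6$.

\section{A flat labelling in $\ig(E)$}\label{sec:labels}

Throughout this section frames have a fixed length $r\geq1$. We first show that, after multiplication on the left by
$\ol{\e}$, a generator $\ol{\alpha}$ matters only through the restriction of $\alpha$ to $\im\e$, provided that this
restriction is injective.

\begin{lem}\label{lem:key}
Let $u$ and $v$ be frames and let $\e\in E$ have image $\gen{u}$. Then the element $\ol{\e}\,\ol{\alpha}$ of $\ig(E)$
is the same for all $\alpha\in E$ with $u\alpha=v$.
\end{lem}

\begin{proof}
By (F) we may fix $\kappa\in E$ with image $\gen{u}\cup\gen{v}$, and an endomorphism $\gamma$ with image $\gen{u}$ and
$v\gamma=u$. Given $\alpha\in E$ with $u\alpha=v$, put $\eta=\alpha\gamma$. Then $u\eta=u$ and $\im\eta=\gen{u}$, so
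$\eta\in E$. Since $\alpha\eta=\eta$, (B2) shows that $\eta\alpha\in E$ and $\ol{\eta}\,\ol{\alpha}=\ol{\eta\alpha}$.
The image of $\eta\alpha$ is $\gen{v}$, which is contained in $\im\kappa$. Three applications of (B1) now give
\[
\ol{\e}\,\ol{\alpha}
=\ol{\e}\,\ol{\eta}\,\ol{\alpha}
=\ol{\e}\;\ol{\eta\alpha}
=\ol{\e}\,\ol{\kappa}\;\ol{\eta\alpha}
=\ol{\e}\;\ol{\kappa\eta\alpha}.
\]
The idempotent $\eta\alpha$ sends $u$ to $v$, and hence also sends $v$ to $v$. These two facts determine its
restriction to $\im\kappa$. So $\kappa\eta\alpha$ does not depend on $\alpha$.
\end{proof}

For each subact of rank $r$, choose an idempotent with that image, and write $\e_u$ for the one chosen for $\gen{u}$.
For adjacent frames $u$ and $v$ define
\[
t(u,v)=\ol{\e_u}\,\ol{\alpha}\in\ig(E),\qquad\text{where $\alpha\in E$ and $u\alpha=v$.}
\]
Such an $\alpha$ exists by Lemma~\ref{lem:adjacent}(ii), and its choice is immaterial by Lemma~\ref{lem:key}. Taking
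$\alpha=\e_u$ shows that $t(u,u)=\ol{\e_u}$. Further, the endomorphism $t(u,v)\bphi=\e_u\alpha$ sends $u$ to $v$.
Consequently,
\begin{equation}\label{eq:moves}
\text{if $W$ is a walk from $p$ to $q$, then $t(W)\bphi$ sends $p$ to $q$.}
\end{equation}

\begin{lem}\label{lem:flat}
The labelling $t$ is flat.
\end{lem}

\begin{proof}
Let $u,v,w$ be a triangle, and take $\alpha,\beta$ as in Lemma~\ref{lem:adjacent}(i). We have
$\ol{\alpha}\,\ol{\e_v}=\ol{\alpha}$ by (B1), and $\ol{\alpha}\,\ol{\beta}=\ol{\beta}$ by (B2). Hence
\[
t(u,v)\,t(v,w)=\ol{\e_u}\,\ol{\alpha}\,\ol{\e_v}\,\ol{\beta}
=\ol{\e_u}\,\ol{\alpha}\,\ol{\beta}=\ol{\e_u}\,\ol{\beta}=t(u,w).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:words}
Let $\alpha_1,\dots,\alpha_m\in E$, where $m\geq1$, and suppose that $u$ and $v=u\alpha_1\cdots\alpha_m$ are frames.
Then $\ol{\e_u}\,\ol{\alpha_1}\cdots\ol{\alpha_m}=t(W)$ for some walk $W$ from $u$ to $v$.
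\end{lem}

\begin{proof}
Put $u^0=u$ and $u^j=u\alpha_1\cdots\alpha_j$. Each $u^j$ is a frame, for two entries of $u^j$ in a common orbit would
yield two entries of $v$ in a common orbit. By Lemma~\ref{lem:adjacent}(ii), $W_j=(u^0,\dots,u^j)$ is a walk for each
$j\in[1,m]$. We have $t(W_1)=\ol{\e_u}\,\ol{\alpha_1}$, and for $1\leq j<m$, by \eqref{eq:cancel},
\[
t(W_{j+1})=t(W_j)\,\ol{\e_{u^j}}\;\ol{\alpha_{j+1}}=t(W_j)\,t(u^j,u^j)\,\ol{\alpha_{j+1}}=t(W_j)\,\ol{\alpha_{j+1}} .
\]
So we may take $W=W_m$.
\end{proof}

\section{The main theorem}\label{sec:main}

It remains to put the pieces together. Proposition~\ref{prop:ends} will show that $\bphi$ is injective on the maximal
subgroup, and Lemma~\ref{lem:connected} that it is surjective.

\begin{them}\label{thm:main}
Let $G$ be a group, let $n\geq3$, and let $E$ be the biordered set of idempotents of $\en F_n(G)$. If $\e\in E$ has rank
$r$, where $1\leq r\leq n-2$, then $\bphi$ restricts to an isomorphism from the maximal subgroup $H_{\ol{\e}}$ of
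$\ig(E)$ onto the maximal subgroup $H_\e$ of $\en F_n(G)$. In particular, $H_{\ol{\e}}\cong G\wr\mathcal{S}_r$.
\end{them}

\begin{proof}
Let $u$ be a frame with $\gen{u}=\im\e$, and make the choices in Section~\ref{sec:labels} so that $\e_u=\e$. As
$\ol{\e}\bphi=\e$, the map $\bphi$ restricts to a group morphism $H_{\ol{\e}}\to H_\e$.

Suppose that $a\in H_{\ol{\e}}$ and $a\bphi=\e$. Write $a=\ol{\alpha_1}\cdots\ol{\alpha_m}$ with
$\alpha_1,\dots,\alpha_m\in E$. Then $u\alpha_1\cdots\alpha_m=u\e=u$, so by Lemma~\ref{lem:words} we have
$a=\ol{\e}a=t(W)$ for some walk $W$ from $u$ to $u$. Lemma~\ref{lem:flat} and Proposition~\ref{prop:ends} give
$a=t(u,u)=\ol{\e}$. Thus the morphism is injective.

Now let $\gamma\in H_\e$. Since $\gamma$ restricts to an automorphism of $\gen{u}$, the tuple $v=u\gamma$ is a frame
with $\gen{v}=\gen{u}$. Hence $t(u,u)=t(v,v)=\ol{\e}$. By Lemma~\ref{lem:connected} there is a walk $W$ from $u$ to $v$.
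By \eqref{eq:cancel}, the elements $t(W)$ and $t(W^{-1})$ lie in the monoid $\ol{\e}\,\ig(E)\,\ol{\e}$ and are mutually
inverse there, so $t(W)\in H_{\ol{\e}}$. By \eqref{eq:moves}, the elements $t(W)\bphi$ and $\gamma$ of $H_\e$ agree on
$\gen{u}$, and so they are equal. Thus the morphism is surjective. The final assertion follows from \eqref{eq:wreath}.
\end{proof}

The two remaining ranks behave differently: as noted in \cite{dgy}, the group $H_{\ol{\e}}$ is free when $r=n-1$ and
trivial when $r=n$.

As in \cite{dgy}, two earlier results follow as special cases. The first is obtained by taking $n=3$ and $r=1$.

\begin{coro}[\cite{gr1,gy}]
For every group $G$ there is a biordered set $E$ such that $G$ is isomorphic to a maximal subgroup of $\ig(E)$.
\end{coro}

The second is obtained by taking $G$ to be trivial, so that $\en F_n(G)\cong\mathcal{T}_n$.

\begin{coro}[\cite{gr2}]
If $\e\in\mathcal{T}_n$ is an idempotent of rank $r$, where $1\leq r\leq n-2$, then the maximal subgroup of
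$\ig(E(\mathcal{T}_n))$ at $\ol{\e}$ is isomorphic to $\mathcal{S}_r$.
\end{coro}

\end{document}
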